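\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ram}{\exists^{\mathsf{ram}}}
\newcommand{\Hq}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bw}{\bm{w}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\title{Ramsey Quantifiers in Nonlinear Real Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

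\begin{document}
\maketitle

\begin{abstract}
A Ramsey quantifier states that a definable relation has an infinite directed clique. Bergstr\"a\ss er, Ganardi, Lin and Zetzsche eliminate it in polynomial time from existential formulas of linear arithmetic, and leave open whether it can be eliminated at all from nonlinear real arithmetic. We show that it can, again in polynomial time. Our procedure applies to every formula, with any quantifier prefix, over every o-minimal expansion of the real field. It lengthens the formula by an amount that is polynomial in the dimension of the clique. For existential formulas with polynomial constraints, the output has boundedly many quantifier alternations, which places the infinite clique problem in $\PSPACE$. If the polynomials are written as sums of monomials and the quantified variables occur only linearly, the problem is $\exists\R$-complete. Both results extend to formulas with additional Presburger variables. As an application, it is $\forall\R$-complete to decide whether polynomial constraints define a well-founded transitive relation, or a well-quasi-ordering.
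\end{abstract}

\section{Introduction}

Deductive verification turns questions about programs into questions about formulas, which are then passed to a solver. For safety properties, first-order formulas suffice. Termination is different, because it speaks about infinite sequences. A proof by transition invariants~\cite{PR04}, for instance, ends with the obligation to show that certain relations are well-founded.

Ramsey quantifiers express such obligations. If $\bx$ and $\by$ are $n$-tuples of variables, then
\[ \ram\bx,\by\colon\varphi(\bx,\by,\bz) \]
says that there are pairwise distinct $\ba_1,\ba_2,\dots$ with $\varphi(\ba_i,\ba_j,\bz)$ for all $i<j$. Such a sequence is an \emph{infinite clique}. A transitive relation is well-founded exactly if it has neither a loop nor an infinite clique. So a procedure that eliminates $\ram$ returns the question to first-order logic.

\subsubsection*{Linear arithmetic}
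Schmerl and Simpson~\cite{SS82} eliminated Ramsey quantifiers on single variables from Presburger arithmetic. Dang and Ibarra~\cite{DI02} treated tuples in Linear Integer Real Arithmetic (LIRA), at a high cost. The best known procedure is that of Bergstr\"a\ss er, Ganardi, Lin and Zetzsche~\cite{BGLZ}. For existential LIRA formulas it runs in polynomial time and returns an existential formula of linear size. It has since been implemented in the tool REAL~\cite{REAL}. The conclusion of~\cite{BGLZ} names eliminability in Nonlinear Real Arithmetic (NRA) as an open problem.

\subsubsection*{Nonlinear arithmetic}
The results we know for the real field concern special cases. Cowles~\cite{Cow79} treats homogeneous infinite sets of numbers, and Rapp~\cite{Rapp} treats uncountable ones. Bukh and Matou\v{s}ek~\cite{BM14} decide Erd\H{o}s--Szekeres statements about long finite sequences of numbers. They also decide the existence of infinite sequences of vectors on which polynomial \emph{equations} hold. None of these results covers cliques of vectors under polynomial inequalities. Definability of types and the theory of tame pairs~\cite{MS94,DL95,CY} suggest a route to a purely qualitative elimination theorem, but we know of no such statement in print. Our aim is an explicit and small formula.

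\subsubsection*{Contributions}
Write $\Hq\eps$ for ``for all sufficiently small $\eps>0$''. We prove the following.
\begin{enumerate}
\item Over any o-minimal expansion of the real field, and for \emph{any} formula $\varphi$, one can compute in polynomial time a first-order formula of size $|\varphi|+n^{O(1)}$ equivalent to $\ram\bx,\by\colon\varphi$ (Theorem~\ref{thm:main}). This solves the problem from~\cite{BGLZ}. It also covers, for example, the real exponential field.
\item For existential NRA formulas, the output can be given the form $\Hq\eps\,\exists^*\forall^*\exists^*$. Hence the infinite clique problem is in $\PSPACE$ (Theorem~\ref{thm:existential}).
\item If the polynomials are written as sums of monomials and the quantified variables occur only linearly, the form $\Hq\eps\,\exists^*$ suffices, and the problem is $\exists\R$-complete (Theorem~\ref{thm:linwit}). This class contains the existential formulas of Linear Real Arithmetic (LRA).
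\item The last two results remain true with additional integer variables under Presburger constraints (Theorem~\ref{thm:mixed}). The admissible inputs then include those of~\cite{BGLZ}.
\end{enumerate}
On linear inputs, the procedure of~\cite{BGLZ} remains preferable, since its output is linear and purely existential. In the nonlinear case, dropping $\Hq\eps$ from~(3) would amount to dropping it from \emph{all} formulas $\Hq\eps\,\exists^*$ (Proposition~\ref{prop:converse}).

\paragraph{Key ingredients.}
The \emph{first ingredient} replaces a clique by a pair $(W,Z)$ of compact sets, which we call a funnel. Every compact part of $W\setminus Z$ has a common successor in $W\setminus Z$. We show that $W$ and $Z$ can be obtained as Hausdorff limits of explicit sets with only $O(n^2)$ parameters.

A formula has access to the explicit sets, but not to their limits. The \emph{second ingredient} bridges this gap. It says that if objects from a $d$-dimensional family can pass a closed test at $d+2$ widely separated scales simultaneously, then a single object passes it at all scales. Therefore it is enough to test approximate funnels at $O(n^2)$ scales.

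\section{Examples}\label{sec:examples}

\paragraph{A nonlinear termination condition.}
Consider the transitive relation
\[ \varphi(x,y,z)\quad=\quad 0<x<y\le 1\ \wedge\ y-x\ge(x-z)^2 . \]
We claim that $\ram x,y\colon\varphi$ is equivalent to $0<z\le1$. An infinite clique increases to a limit $L\in(0,1]$, and $(a_i-z)^2\le L-a_i$ forces $z=L$. For the converse, let $0<z\le1$ and put $W=[z/2,z]$ and $Z=\{z\}$. Given $\eps>0$, the point $y=z-\min\{\eps,z\}/2$ lies in $W\setminus Z$ and is a successor of every $x\in W$ with $z-x>\eps$. Repeating this choice with smaller and smaller $\eps$ produces a clique. The pair $(W,Z)$ is a funnel.

For $z=0$ there is no infinite clique, although the points $i/N^2$ with $1\le i\le N$ form a clique of size $N$. So a search for large finite cliques cannot decide the problem.

\paragraph{Why the linear method does not extend.}
The procedure of~\cite{BGLZ} has two steps. First, it writes the witness of an existential quantifier on the edge $(i,j)$ as a sum $s_i+t_j$. This is impossible for the witness $w=xy$, as it would give $(a_1-a_2)(a_3-a_4)=0$. Second, it looks for cliques among the points $\ba-\frac1k\bm d+k\bm d'$. These lie in a plane, and a plane contains at most three points of the curve $(x,x^2,x^3)$.

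\section{Preliminaries}

We write $|\cdot|$ for the maximum norm and $\dist$ for the distance it induces, with $\dist(\bx,\emptyset)=\infty$. The letters $\eps,\eta,\zeta,\delta$ range over $(0,1]$ unless stated otherwise. As in~\cite{BGLZ}, an occurrence of a variable contributes one to the size of a formula. The connective $\leftrightarrow$ is allowed only in Theorem~\ref{thm:main} and its consequences. A $\Sigma_k$ formula is a prenex formula with at most $k$ quantifier blocks, the first of them existential. The \emph{infinite clique problem} asks whether a sentence $\ram\bx,\by\colon\varphi(\bx,\by)$ is true.

\subsection*{O-minimal structures}
An expansion of $\langle\R;+,\cdot,<,0,1\rangle$ is \emph{o-minimal} if each definable subset of $\R$ is a finite union of points and intervals. ``Definable'' always allows real parameters. The real field is o-minimal, and so is its expansion by $\exp$~\cite{Wil96}. We fix such a structure and use these standard facts~\cite{vdD98}.
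\begin{itemize}
\item Definable sets have a dimension, with $\dim\emptyset=-\infty$. Infinite sets have dimension at least $1$. If all fibers of a definable surjection $X\to Y$ have dimension $e$, then $\dim X=\dim Y+e$. The members of dimension $e$ of a definable family form a definable subfamily.
\item The \emph{frontier inequality} holds: $\dim(\cl X\setminus X)<\dim X$ for nonempty definable $X$.
\item Definable families of nonempty sets have definable choice functions, and definable equivalence relations have definable sets of representatives.
\item Definable sets are locally connected, by triangulation.
\end{itemize}
By Baire's theorem, a definable set of dimension $e$ is not a countable union of definable sets of smaller dimension.

\subsection*{Hausdorff limits}
The compact subsets of a cube form a compact space under the Hausdorff distance $d_H$, with $\emptyset$ as an isolated point. We have $X_l\to X$ if and only if every point of $X$ is a limit of points $\bx_l\in X_l$, and every limit of points taken from infinitely many $X_l$ lies in $X$. In this case $\bx_l\to\bx$ implies $\dist(\bx_l,X_l)\to\dist(\bx,X)$.

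The dimension of a definable family $\cF$ is that of a definable set which parametrizes it bijectively. It is at most the number of parameters in any definition of $\cF$.

\begin{proposition}[\cite{vdD05,LS04}]\label{prop:limits}
Let $\cF$ be a nonempty definable family of compact subsets of a cube. Its closure $\cl\cF$ under Hausdorff limits is a definable family, and $\dim(\cl\cF\setminus\cF)<\dim\cF$.
\end{proposition}
This also applies to families of pairs $(W,Z)$ of possibly empty sets: encode the pair as $(W\times\{-1\})\cup(Z\times\{1\})\cup\{\bm0\}$. We need one more known fact.

\begin{lemma}\label{lem:dimlimit}
If members of a definable family have dimension at most $e$ and converge to $X$, then $\dim X\le e$.
\end{lemma}
\begin{proof}
The set $X$ is definable by Proposition~\ref{prop:limits}. For $0<t<1$, choose definably a member $X_t$ of dimension at most $e$ with $d_H(X_t,X)<t$. The set $Y=\{(\bx,t)\mid\bx\in X_t\}$ has dimension at most $e+1$, and $X\times\{0\}\subseteq\cl Y\setminus Y$.
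\end{proof}

A \emph{tame space} is a definable set with a definable metric in which the frontier inequality holds for all nonempty definable subsets. The space $\R^d$ is tame. By Proposition~\ref{prop:limits}, so is $\cl\cF$ with the Hausdorff distance, and its dimension is $\dim\cF$.

\subsection*{Nonlinear Real Arithmetic}
NRA is the first-order theory of $\langle\R;+,\cdot,<,0,1\rangle$. The class $\Sigma_k\R$ consists of the problems that reduce in polynomial time to the truth of $\Sigma_k$ sentences of NRA. One writes $\exists\R$ for $\Sigma_1\R$ and $\forall\R$ for the class of complements. For each fixed $k$ we have $\Sigma_k\R\subseteq\PSPACE$~\cite{Ren92}.

\begin{proposition}[see \cite{SS24}]\label{prop:quartic}
Given an existential NRA formula $\theta(\bu)$, one can compute in polynomial time an integer polynomial $F\ge0$ of degree at most $4$ such that $\theta(\bu)$ is equivalent to $\exists\bw\colon F(\bu,\bw)=0$.
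\end{proposition}

\begin{proposition}[{\cite[Theorem 14.16]{BPR06}}]\label{prop:qe}
For each $k$ there is $c\in\mathbb N$ with the following property. Every $\Sigma_k$ formula of NRA of size $L$ is equivalent to a quantifier-free formula whose polynomials have degree less than $\Delta=2^{L^c}$ and integer coefficients of absolute value less than $2^\Delta$.
\end{proposition}

The quantifier $\Hq$ is studied in~\cite{BC09,SS24}. By o-minimality, a definable condition on $\eps$ holds for all sufficiently small $\eps$ as soon as it holds for arbitrarily small $\eps$. In particular, $\Hq$ commutes with Boolean connectives.

\section{Bounding the number of scales}\label{sec:scales}

We start with the second ingredient, which both elimination procedures use. It moves an existential quantifier behind $\forall\eps\,\exists\eta$, at the price of repeating this prefix.

\begin{theorem}\label{thm:scales}
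Let $B$ be a tame space of dimension at most $d$. Let $(P_{\eps,\eta})$ be a definable family of compact subsets of $B$ such that $P_{\eps,\eta}\subseteq P_{\eps',\eta'}$ whenever $\eps\le\eps'$ and $\eta\ge\eta'$. With $m=d+2$, the statements
\[ \exists b\ \forall\eps\ \exists\eta\colon b\in P_{\eps,\eta}
\qquad\text{and}\qquad
\forall\eps_1\exists\eta_1\cdots\forall\eps_m\exists\eta_m\ \exists b\colon\bigwedge_{j=1}^m b\in P_{\eps_j,\eta_j} \]
are equivalent.
\end{theorem}
Repetition is necessary. For $P_{\eps,\eta}=[\eta,\eps]$, the left statement is false, while the right one is true with $m=1$.

\begin{proof}
The left statement clearly implies the right one. Suppose that the right statement holds and the left one fails. Then the sets $Y_\eps=\bigcup_\eta P_{\eps,\eta}$ shrink as $\eps\to0$ and have empty intersection. Take $\eps_1=1$ and a suitable $\eta_1$, and define compact definable sets
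\[ B_0=P_{1,\eta_1},\qquad B_{i+1}=\bigcap_\eps\cl(B_i\cap Y_\eps)\subseteq B_i . \]
Assume $B_i\neq\emptyset$. For each $\eps$, the set $B_{i+1}\setminus Y_\eps$ lies in the frontier of $B_i\cap Y_\eps$, so its dimension is less than $\dim B_i$. Since $B_{i+1}$ is the union of the sets $B_{i+1}\setminus Y_{1/l}$ for $l\ge1$, we get $\dim B_{i+1}<\dim B_i$. Hence $B_{d+1}=\emptyset$.

We now show by induction on $i=0,\dots,d+1$ that
\begin{equation}\label{eq:rounds}
\forall\eps_2\exists\eta_2\cdots\forall\eps_{m-i}\exists\eta_{m-i}\colon\quad B_i\cap\bigcap_{j=2}^{m-i}P_{\eps_j,\eta_j}\ne\emptyset .
\end{equation}
For $i=0$ this is the choice of $\eta_1$. Assume~\eqref{eq:rounds} for some $i\le d$. Fix all pairs $(\eps_j,\eta_j)$ except the last, with the $\eta_j$ chosen as~\eqref{eq:rounds} provides, and let $C$ be the intersection of the corresponding sets $P_{\eps_j,\eta_j}$ (or $C=B$ if there are none). Then $C$ meets $B_i\cap Y_\eps$ for every $\eps$. The sets $C\cap\cl(B_i\cap Y_\eps)$ are nested, compact and nonempty. So $C$ meets $B_{i+1}$, which is~\eqref{eq:rounds} for $i+1$.

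For $i=d+1$, statement~\eqref{eq:rounds} says $B_{d+1}\ne\emptyset$, a contradiction.
\end{proof}

\subsection*{Merging the scales in NRA}
If a condition is preserved by increasing $\eps$, then $\forall\eps$ may be replaced by $\Hq\eps$. If it is preserved by decreasing $\eta$, then $\exists\eta$ may be replaced by $\Hq\eta$. The prefix in Theorem~\ref{thm:scales} is therefore a block of $\Hq$ quantifiers. In NRA, such a block collapses by the usual substitution of high powers for infinitesimals (compare~\cite{BC09,SS24}).

\begin{lemma}\label{lem:merge}
Fix $k\ge1$. Given a $\Sigma_k$ formula $\Theta(\bz,\eps_1,\dots,\eps_r)$ of NRA, one can compute in polynomial time a $\Sigma_k$ formula $\Theta'(\bz,\eps)$ such that $\Hq\eps_1\cdots\Hq\eps_r\,\Theta$ is equivalent to $\Hq\eps\,\Theta'$. If $\bz$ is empty, one can also compute an equivalent $\Sigma_k$ sentence.
\end{lemma}
\begin{proof}
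Take $\Delta$ from Proposition~\ref{prop:qe}, and let $\Theta'$ say that $\Theta(\bz,\eps,\eps^\Delta,\dots,\eps^{\Delta^{r-1}})$ holds. The powers are defined by repeated squaring, with polynomially many existential variables.

Fix $\bz$, and consider a polynomial in $\eps_1,\dots,\eps_r$ from the quantifier-free equivalent of $\Theta$. Under $\Hq\eps_1\cdots\Hq\eps_r$, its sign is that of the nonzero term whose exponent vector $(e_r,\dots,e_1)$ is lexicographically least. Since all $e_i<\Delta$, the substitution sends distinct monomials to distinct powers of $\eps$, and this term to the lowest one. So the polynomial has the same sign under $\Hq\eps$ after the substitution.

If $\bz$ is empty, the resulting univariate polynomials have integer coefficients below $2^\Delta$ in absolute value. Their signs are constant on $(0,2^{-\Delta-1}]$. We may thus put $\eps=2^{-2\Delta}$, again by repeated squaring.
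\end{proof}

\begin{corollary}\label{cor:collapse}
Given an existential NRA formula $\theta(\bz,\bv,\eps)$, one can compute in polynomial time an existential formula $\theta'(\bz,\eps)$ such that $\exists\bv\,\Hq\eps\,\theta$ is equivalent to $\Hq\eps\,\theta'$.
\end{corollary}
\begin{proof}
Write $\theta$ as $\exists\bw\colon F(\bz,\bv,\eps,\bw)=0$. For fixed $\bz$, the sets
\[ P_{\eps,\eta}=\{\bv\mid\exists\eps'\in[\eta,\eps]\ \exists\bw\colon |\bv|\le1/\eta\ \wedge\ |\bw|\le1/\eta\ \wedge\ F(\bz,\bv,\eps',\bw)=0\} \]
are compact and monotone as required by Theorem~\ref{thm:scales}. Moreover, $\forall\eps\,\exists\eta\colon\bv\in P_{\eps,\eta}$ is equivalent to $\Hq\eps\,\theta$. Apply Theorem~\ref{thm:scales} and then Lemma~\ref{lem:merge}.
\end{proof}

\section{Ramsey quantifiers in o-minimal structures}\label{sec:omin}

In this section we prove the main result.

\begin{theorem}\label{thm:main}
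Given a first-order formula $\varphi(\bx,\by,\bz)$ in a language extending that of NRA, where $\bx$ and $\by$ are $n$-tuples, one can compute in polynomial time a first-order formula of size $|\varphi|+n^{O(1)}$ that is equivalent to $\ram\bx,\by\colon\varphi(\bx,\by,\bz)$ in every o-minimal expansion of the real field.
\end{theorem}

Fix the structure and a value of $\bz$. Let $Q=[-1,1]^n$, and let $\sigma\colon\R^n\to Q$ apply $x\mapsto x/(1+|x|)$ to each coordinate. We work with the relation
\[ E=\{(\sigma(\bx),\sigma(\by))\mid\bx\ne\by\wedge\varphi(\bx,\by,\bz)\}\subseteq Q\times Q . \]
It has an infinite clique if and only if $\varphi$ has one. As $E$ is irreflexive, the members of a sequence with $(\ba_i,\ba_j)\in E$ for all $i<j$ are automatically distinct.

\subsection*{Presentations}
Limits behave well only for closed conditions, so we first describe $E$ by compact sets. A \emph{presentation} of $E$ consists of two definable families of compact sets, $A_\eta\subseteq Q\times Q$ and $M_{\by,\eta,\alpha}\subseteq Q$ for $\by\in Q$ and $\alpha\in[0,1]$, with the following properties.
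\begin{enumerate}
\item[(P1)] The sets $A_\eta$ grow as $\eta$ decreases, and their union is $E$.
\item[(P2)] $M_{\by,\eta,0}$ equals $D_{\by,\eta}:=\{\bx\mid(\bx,\by)\in A_\eta\}$.
\item[(P3)] For fixed $\by$ and $\eta$, each point lies in $M_{\by,\eta,\alpha}$ for only finitely many $\alpha$.
\item[(P4)] If a connected set $U\subseteq Q$ meets both $D_{\by,\eta}$ and its complement, then it meets $M_{\by,\eta,\alpha}$ for all sufficiently small $\alpha>0$.
\end{enumerate}

\begin{lemma}\label{lem:presentation}
$E$ has a presentation defined by NRA formulas with an extra predicate for $E$. These formulas depend only on $n$ and are computable in time $n^{O(1)}$.
\end{lemma}
\begin{proof}
We use Hausdorff's difference chain. Let $G_0=Q\times Q$. Put $G_{i+1}=\cl(G_i\cap E)$ for even $i$, and $G_{i+1}=\cl(G_i\setminus E)$ for odd $i$. This is a descending chain of compact sets. Each point of $G_{i+2}$ lies in the closures of both $G_i\cap E$ and $G_i\setminus E$, and hence in the frontier of one of them. So the dimension drops every two steps, and $G_{4n+2}=\emptyset$.

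The difference $G_i\setminus G_{i+1}$ is contained in $E$ for odd $i$ and is disjoint from $E$ for even $i$. Therefore
\[ A_\eta=\bigcup_{\text{odd }i\le4n+1}\{\bu\in G_i\mid\dist(\bu,G_{i+1})\ge\eta\} \]
satisfies (P1). The sets $M_{\by,\eta,\alpha}=\{\bx\in Q\mid\dist(\bx,D_{\by,\eta})=\alpha\}$ satisfy (P2) and (P3), and (P4) is the intermediate value theorem. The definition of $G_{i+1}$ mentions $G_i$ only once, so all formulas have polynomial size.
\end{proof}

From now on, fix an arbitrary presentation of $E$. In Section~\ref{sec:nra} we will use a different one.

\subsection*{Cliques in terms of funnels}
For compact $W,Z\subseteq Q$ and $\zeta\ge0$, let $\Phi_\zeta(W,Z;\eps,\eta)$ be the statement
\[ \exists\by\in W\colon\ \dist(\by,Z)\ge\eta\ \wedge\ \forall\bx\in W\colon\big(\dist(\bx,Z)\le\eps\ \vee\ \dist((\bx,\by),A_\eta)\le\zeta\big). \]
It is preserved by increasing $\eps$ or $\zeta$ and by decreasing $\eta$. We call $(W,Z)$ a \emph{funnel} if $\forall\eps\,\exists\eta\colon\Phi_0(W,Z;\eps,\eta)$.

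\begin{lemma}\label{lem:sound}
If there is a funnel, then $E$ has an infinite clique.
\end{lemma}
\begin{proof}
For $j=1,2,\dots$ choose $\eps_j$ smaller than all earlier $\eta_i$. Then choose $\eta_j$ and a witness $\by_j$ of $\Phi_0(W,Z;\eps_j,\eta_j)$. For $i<j$ we have $\by_i\in W$ and $\dist(\by_i,Z)\ge\eta_i>\eps_j$. Hence $(\by_i,\by_j)\in A_{\eta_j}\subseteq E$.
\end{proof}

The next lemma shows that $\Phi$ is stable under limits and under approximation.

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item[(a)] If $W_l\to W$, $Z_l\to Z$, $\zeta_l\to0$, and $\Phi_{\zeta_l}(W_l,Z_l;\eps,\eta)$ holds for all $l$, then $\Phi_0(W,Z;\eps,\eta)$ holds.
\item[(b)] Let $\Phi_0(W,Z;\eps,\eta)$ hold and let $\rho=\min\{\zeta,\eps/2,\eta/4\}$. If $d_H(W,W')\le\rho$ and $d_H(Z,Z')\le\rho$, then $\Phi_\zeta(W',Z';2\eps,\eta/2)$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Along a subsequence, the witnesses $\by_l$ converge to some $\by\in W$, and $\dist(\by,Z)\ge\eta$. Let $\bx\in W$ with $\dist(\bx,Z)>\eps$, and take $\bx_l\in W_l$ converging to $\bx$. For large $l$ we have $\dist(\bx_l,Z_l)>\eps$, and so $\dist((\bx_l,\by_l),A_\eta)\le\zeta_l$. Thus $(\bx,\by)\in A_\eta$.

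(b) Take $\by'\in W'$ within $\rho$ of the witness $\by$. Then $\dist(\by',Z')\ge\eta-2\rho\ge\eta/2$. Let $\bx'\in W'$ with $\dist(\bx',Z')>2\eps$, and take $\bx\in W$ within $\rho$ of $\bx'$. Then $\dist(\bx,Z)>2\eps-2\rho\ge\eps$. So $(\bx,\by)\in A_\eta\subseteq A_{\eta/2}$, and $(\bx',\by')$ is within $\rho\le\zeta$ of this point.
\end{proof}

\subsection*{Funnels with few parameters}
For a tuple $\bc=(\by_i,\eta_i,\alpha_i,\delta_i)_{1\le i\le k}$, define the compact set
\[ C_{\bc}=\{\bx\in Q\mid\dist(\bx,M_{\by_i,\eta_i,\alpha_i})\le\delta_i\text{ for }i=1,\dots,k\}. \]
Let $\cL_k$ be the Hausdorff closure of the family of all these sets. It is a definable family by Proposition~\ref{prop:limits}. We have $\cL_0=\{Q\}$, and repeating a constraint shows $\cL_k\subseteq\cL_{k+1}$ for $k\ge1$.

\begin{lemma}\label{lem:intersect}
If $X\in\cL_k$ and $M=M_{\by,\eta,\alpha}$, then $X\cap M\in\cL_{k+1}$.
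\end{lemma}
\begin{proof}
Let $C_{\bc_l}\to X$, and choose $\delta_l\to0$ with $\delta_l\ge d_H(C_{\bc_l},X)$ for large $l$. The sets $X_l=\{\bx\in C_{\bc_l}\mid\dist(\bx,M)\le\delta_l\}$ belong to $\cL_{k+1}$. Every point of $X\cap M$ is within $\delta_l$ of a point of $C_{\bc_l}$, and that point lies in $X_l$. Conversely, every limit of points from the $X_l$ lies in $X\cap M$. Hence $X_l\to X\cap M$.
\end{proof}

We can now prove a strong converse of Lemma~\ref{lem:sound}. The idea is to trap the clique in sets of smaller and smaller dimension. When this is no longer possible, a funnel appears.

\begin{lemma}\label{lem:complete}
If $E$ has an infinite clique, then there is a funnel $(W,Z)$ with $W,Z\in\cL_n$.
\end{lemma}
\begin{proof}
Let $\ba_1,\ba_2,\dots$ be a clique. By (P1), we can choose $\eta_j$ such that $D_j:=D_{\ba_j,\eta_j}$ contains $\ba_i$ for all $i<j$. Write $M_{j,\alpha}$ for $M_{\ba_j,\eta_j,\alpha}$.

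Let $k$ be maximal such that some $X\in\cL_k$ with $\dim X\le n-k$ contains infinitely many $\ba_j$. The value $k=0$ qualifies, and $k\le n-1$ because $X$ is infinite. Passing to a subsequence, assume that all $\ba_j$ lie in $X$.

\emph{The sets $W$ and $Z$.} Fix $j$. By (P3), the set $\{(\bx,\alpha)\mid\bx\in X\cap M_{j,\alpha}\}$ has dimension at most $\dim X$. So $\dim(X\cap M_{j,\alpha})<\dim X$ for all but finitely many $\alpha$. Choose such values $\alpha>0$ tending to $0$ along which $X\cap M_{j,\alpha}$ converges, and call the limit $T_j$. Then $T_j\in\cL_{k+1}$ by Lemma~\ref{lem:intersect}, and $\dim T_j<\dim X$ by Lemma~\ref{lem:dimlimit}. By (P2), also $X\cap D_j\in\cL_{k+1}$. Pass to a subsequence such that
\[ X\cap D_j\to W\qquad\text{and}\qquad T_j\to Z . \]
Then $W,Z\in\cL_{k+1}\subseteq\cL_n$. Lemma~\ref{lem:dimlimit} gives $\dim Z\le n-k-1$. By maximality of $k$, the set $Z$ contains only finitely many $\ba_j$. On the other hand, each $\ba_i$ lies in $X\cap D_j$ for all $j>i$, and hence in $W$. Thus $\ba_j\in W\setminus Z$ for almost all $j$.

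\emph{Every compact $K\subseteq W\setminus Z$ is contained in $D_j$ for almost all $j$.} Let $\bx\in K$, and pick $r>0$ with $\dist(\bx,Z)>r$. Since $\bx\in X$ and $X$ is locally connected, $\bx$ has a connected neighborhood $U$ in $X$ whose points are within $r$ of $\bx$. For large $j$, the set $U$ meets $D_j$, because $\bx\in W$. Also $\dist(\bx,T_j)>r$ for large $j$. If $U\not\subseteq D_j$ for such a $j$, then by (P4) the set $U$ meets $X\cap M_{j,\alpha}$ for all small $\alpha$. This gives $\dist(\bx,T_j)\le r$, a contradiction. So $U\subseteq D_j$ for almost all $j$. Finitely many such $U$ cover $K$, which proves the claim.

Finally, given $\eps$, let $K=\{\bx\in W\mid\dist(\bx,Z)\ge\eps\}$. Choose $j$ with $K\subseteq D_j$ and $\ba_j\in W\setminus Z$. Then $\ba_j$ witnesses $\Phi_0(W,Z;\eps,\eta)$ for $\eta=\min\{\eta_j,\dist(\ba_j,Z)\}$.
\end{proof}

\subsection*{Constructing the formula}
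Let $\bc$ and $\bc'$ range over the parameter tuples with $k=n$. Together they have $d=2n(n+3)$ entries. Put $m=d+2$ and
\begin{equation}\label{eq:psi}
\Psi\ :=\ \forall\eps_1\exists\eta_1\cdots\forall\eps_m\exists\eta_m\ \forall\zeta\ \exists\bc,\bc'\colon\ \bigwedge_{j=1}^m\Phi_\zeta(C_{\bc},C_{\bc'};\eps_j,\eta_j).
\end{equation}

\begin{proposition}\label{prop:psi}
For every presentation of $E$, the statement $\Psi$ holds if and only if $E$ has an infinite clique.
\end{proposition}
\begin{proof}
Suppose that $E$ has an infinite clique, and take $(W,Z)$ from Lemma~\ref{lem:complete}. Given $\eps_j$, choose $\eta_j$ such that $\Phi_0(W,Z;\eps_j/2,2\eta_j)$ holds. Given $\zeta$, choose $C_{\bc}$ and $C_{\bc'}$ close enough to $W$ and $Z$ that Lemma~\ref{lem:stable}(b) applies for all $j$. This proves $\Psi$.

Now suppose that $\Psi$ holds. The space $B=\cL_n\times\cL_n$ is the closure of the family of pairs $(C_{\bc},C_{\bc'})$. So it is a compact tame space of dimension at most $d$. The sets
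\[ P_{\eps,\eta}=\{(W,Z)\in B\mid\Phi_0(W,Z;\eps,\eta)\} \]
form a definable and monotone family, and they are compact by Lemma~\ref{lem:stable}(a). Consider values $\eps_j,\eta_j$ for which the part of $\Psi$ starting with $\forall\zeta$ is true. Let $\zeta\to0$, and take a convergent subsequence of the corresponding pairs $(C_{\bc},C_{\bc'})$. By Lemma~\ref{lem:stable}(a), its limit lies in every $P_{\eps_j,\eta_j}$. Thus the right-hand statement of Theorem~\ref{thm:scales} holds. That theorem yields a funnel, and Lemma~\ref{lem:sound} yields an infinite clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the presentation from Lemma~\ref{lem:presentation}, and unfold the definition of $E$. Then $\Psi$ becomes an NRA sentence of size $n^{O(1)}$ with an extra predicate $R(\bx,\by)$ that stands for $\varphi$. It depends only on $n$.

It remains to make $R$ occur only once, for which we use a standard abbreviation trick~\cite{FR79}. Put the sentence in prenex form, with matrix $\theta(R(\bu_1),\dots,R(\bu_r))$. Replace this matrix by
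\[ \exists b_1,\dots,b_r\colon\ \theta(b_1=1,\dots,b_r=1)\ \wedge\ \forall\bx,\by,b\colon\Big(\bigvee_{i=1}^r(\bx,\by,b)=(\bu_i,b_i)\Big)\to\big(R(\bx,\by)\leftrightarrow b=1\big). \]
Now substitute $\varphi(\bx,\by,\bz)$ for the single occurrence of $R$.
\end{proof}

Since the overhead is additive, nested Ramsey quantifiers can be removed from the inside out.

\begin{corollary}\label{cor:nested}
Over every o-minimal expansion of the real field, first-order logic with Ramsey quantifiers translates into first-order logic in polynomial time. In particular, NRA with Ramsey quantifiers is decidable and polynomial-time equivalent to NRA.
\end{corollary}

\section{Ramsey quantifiers in existential NRA}\label{sec:nra}

The formula from Theorem~\ref{thm:main} has many quantifier alternations. For existential inputs we can bound their number.

\begin{theorem}\label{thm:existential}
Given an existential NRA formula $\varphi(\bx,\by,\bz)$, one can compute in polynomial time a $\Sigma_3$ formula $\Theta(\bz,\eps)$ such that $\ram\bx,\by\colon\varphi$ is equivalent to $\Hq\eps\,\Theta$. The infinite clique problem for existential NRA formulas is in $\Sigma_3\R\subseteq\PSPACE$.
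\end{theorem}

We say that $\varphi$ has \emph{linear witnesses} if it has the form $\exists\bw\colon\theta(p_1,\dots,p_s,\bw)$. Here $\theta$ is a quantifier-free LRA formula, and the $p_i(\bx,\by,\bz)$ are polynomials of any degree, written as sums of monomials.

\begin{theorem}\label{thm:linwit}
If $\varphi$ has linear witnesses, then $\Theta$ in Theorem~\ref{thm:existential} can be chosen existential. The infinite clique problem for such formulas is $\exists\R$-complete, and it is $\exists\R$-hard already for quantifier-free formulas of degree $4$.
\end{theorem}

\subsection*{An existential presentation}
\begin{proof}[Proof of Theorem~\ref{thm:existential}]
The relation $E$ from Section~\ref{sec:omin} is existentially definable. By Proposition~\ref{prop:quartic}, it is defined by $\exists\bw\colon F(\bx,\by,\bz,\bw)=0$ for a polynomial $F\ge0$. Add to $\bw$ a variable that does not occur in $F$, and let $S_\eta$ be the Euclidean sphere of radius $1/\eta$ in $\bw$-space. Define
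\begin{align*}
A_\eta&=\{(\bx,\by)\in Q\times Q\mid\exists\bw\in S_\eta\colon F=0\},\\
M_{\by,\eta,\alpha}&=\{\bx\in Q\mid\exists\bw\in S_\eta\ \exists\lambda\colon\nabla_{\bw}F=\lambda\bw\ \wedge\ F=\alpha\}.
\end{align*}
Thus $\bx\in M_{\by,\eta,\alpha}$ says that $\alpha$ is a critical value of $F(\bx,\by,\bz,\cdot)$ on $S_\eta$. Both sets are compact, since $\lambda=\eta^2\bw^\top\nabla_{\bw}F$ is bounded.

Property (P1) holds because of the unused variable. Property (P2) holds because every zero of $F$ is a minimum. A polynomial has only finitely many critical values on a sphere, by the semialgebraic Sard theorem~\cite{BPR06}, and this is (P3). For (P4), note that $g(\bx)=\min_{\bw\in S_\eta}F$ is continuous, has zero set $D_{\by,\eta}$, and is always a critical value.

In this presentation, membership in $A_\eta$ and in $C_{\bc}$ is existential. So are the conditions $\dist(\bx,C_{\bc'})\le\eps$ and $\dist((\bx,\by),A_\eta)\le\zeta$, while $\dist(\by,C_{\bc'})\ge\eta$ is universal. Hence the part of~\eqref{eq:psi} starting with $\exists\bc,\bc'$ can be written as a $\Sigma_3$ formula of polynomial size. By monotonicity of $\Phi$, all quantifiers in front of it may be replaced by $\Hq$. Proposition~\ref{prop:psi} and Lemma~\ref{lem:merge} finish the proof.
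\end{proof}

\subsection*{Removing linear witnesses}
We turn to Theorem~\ref{thm:linwit}. Let $\theta(\bu,\bw)$ be a quantifier-free LRA formula. There are finitely many affine maps $\Lambda$ such that, whenever $\exists\bw\colon\theta(\bu,\bw)$ holds, $\theta(\bu,\Lambda\bu)$ holds for one of them. Indeed, for a single variable $w$ it suffices to try $0$, the zeros of the atoms, their midpoints, and the zeros shifted by $\pm1$. The general case follows by induction.

Color each edge of a clique by a map $\Lambda$ that works for it. With $\bm p=(p_1,\dots,p_s)$, Ramsey's theorem shows that
\begin{equation}\label{eq:lambda}
\ram\bx,\by\colon\exists\bw\colon\theta(\bm p,\bw)\qquad\text{is equivalent to}\qquad\exists\Lambda\ \ram\bx,\by\colon\theta(\bm p,\Lambda\bm p).
\end{equation}
We treat the entries of $\Lambda$ as further parameters. The atoms on the right can be expanded into sums of monomials in polynomial time. It therefore remains to handle a quantifier-free formula $\varphi$ with expanded polynomials. We add the conjunct $\bx\ne\by$ to it.

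\subsection*{Cliques in terms of lexicographic expansions}
Let $f=(f_1,\dots,f_N)$ list the monomials in $n$ variables that occur as the $\bx$-part or the $\by$-part of a monomial of $\varphi$. Then $N=O(|\varphi|)$, and every polynomial of $\varphi$ has the form
\[ p(\bx,\by,\bz)=f(\bx)^\top\,\Gamma_p(\bz)\,f(\by) \]
for a matrix $\Gamma_p$ of polynomials. Let $V=(\bv_1,\dots,\bv_N)$ be a tuple of vectors in $\R^N$. A sequence $(\ba_l)$ \emph{follows} $V$ if
\[ f(\ba_l)=\sum_{i=1}^N c_{l,i}\bv_i\qquad\text{with } c_{l,i}>0\text{ and }\lim_{l\to\infty}c_{l,i+1}/c_{l,i}=0 . \]
Such expansions are classical. Here they take the place of the sequences $\ba-\frac1k\bm d+k\bm d'$ of~\cite{BGLZ}. Order the numbers $\bv_i^\top\Gamma_p(\bz)\bv_j$ first by $j$ and then by $i$. Let $s_p(V,\bz)$ be the sign of the first nonzero one, or $0$ if all of them vanish.

\begin{lemma}\label{lem:lex}
\begin{enumerate}
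\item[(a)] Every sequence in $\R^n$ has a subsequence that follows some $V$.
\item[(b)] Let $(\ba_l)$ follow $V$. For almost all $k$ there is $l_0$ such that $p(\ba_k,\ba_l,\bz)$ has sign $s_p(V,\bz)$ for all $l\ge l_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\bu_l=f(\ba_l)$. Unless $\bu_l=\bm0$ infinitely often, pass to a subsequence along which $\bu_l/\|\bu_l\|_2$ converges to some $\bv_1$. Write $\bu_l=c_{l,1}\bv_1+\bu'_l$ with $\bu'_l\perp\bv_1$. Then $c_{l,1}>0$ for large $l$, and $\|\bu'_l\|_2/c_{l,1}\to0$. Continue with $(\bu'_l)$ inside $\bv_1^\perp$, noting that $c_{l,2}\le\|\bu'_l\|_2$. After at most $N$ steps, the remainder vanishes along a subsequence. For the remaining indices put $\bv_i=\bm0$ and $c_{l,i}=c_{l,i-1}/l$, where $c_{l,0}=1$.

(b) We have $p(\ba_k,\ba_l,\bz)=\sum_j c_{l,j}t_{k,j}$ with $t_{k,j}=\sum_i c_{k,i}\,\bv_i^\top\Gamma_p(\bz)\bv_j$. For large $k$, each $t_{k,j}$ has the sign of its first nonzero summand, if there is one. For such a $k$ and large $l$, the whole sum has the sign of the first nonzero $t_{k,j}$, if there is one.
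\end{proof}

\subsection*{Constructing the formula}
\begin{proof}[Proof of Theorem~\ref{thm:linwit}]
Let $\hat\varphi(V,\bz)$ evaluate $\varphi$ with $s_p(V,\bz)$ in place of the sign of each $p$. This is a quantifier-free formula of polynomial size. We claim that $\ram\bx,\by\colon\varphi$ is equivalent to
\begin{equation}\label{eq:flag}
\exists V\ \Hq\eps\ \exists\bx\ \exists c_1,\dots,c_N>0\colon\quad\hat\varphi(V,\bz)\ \wedge\ f(\bx)=\sum_{i=1}^N c_i\bv_i\ \wedge\ \bigwedge_{i<N}c_{i+1}\le\eps c_i .
\end{equation}
Formula~\eqref{eq:flag} says that some sequence follows a tuple $V$ with $\hat\varphi(V,\bz)$.

If there is an infinite clique, we may assume by Lemma~\ref{lem:lex}(a) that it follows some $V$. By part~(b), on one of its edges every $p$ has sign $s_p(V,\bz)$. So $\hat\varphi(V,\bz)$ holds. Conversely, let $(\ba_l)$ follow $V$ and let $\hat\varphi(V,\bz)$ hold. By part~(b), almost every $\ba_k$ satisfies $\varphi(\ba_k,\ba_l,\bz)$ for almost all $l$. So we can select a clique one element at a time. Its members are distinct because $\varphi$ implies $\bx\ne\by$.

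Now combine~\eqref{eq:lambda} and~\eqref{eq:flag}, and apply Corollary~\ref{cor:collapse} to the block $\exists\Lambda,V$. This gives the existential formula $\Theta$, and Lemma~\ref{lem:merge} gives membership in $\exists\R$. For hardness, a polynomial $F$ of degree $4$ has a real zero if and only if $\ram(\bw,t),(\bw',t')\colon F(\bw)=0$.
\end{proof}

The output format of Theorem~\ref{thm:linwit} captures these Ramsey formulas exactly, up to polynomial-time translations.

\begin{proposition}\label{prop:converse}
Every formula $\Hq\eps\,\theta(\bz,\eps)$ with existential $\theta$ can be translated in polynomial time into an equivalent formula $\ram\bx,\by\colon\varphi$ with $\varphi$ quantifier-free of degree at most $4$.
\end{proposition}
\begin{proof}
Write $\theta$ as $\exists\bw\colon F(\bz,\eps,\bw)=0$. The formula $\ram(t,\bw),(t',\bw')\colon F(\bz,t,\bw)=0\wedge0<2t'<t$ says that $\theta(\bz,t)$ holds for arbitrarily small $t>0$.
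\end{proof}

\section{Ramsey quantifiers with integer variables}

A \emph{mixed formula} has integer and real variables. Each of its atoms is either a Presburger constraint on integer variables or a polynomial constraint on real variables. Every existential LIRA formula turns into an existential mixed formula, in polynomial time, when its variables are split into integer and fractional parts~\cite{BGLZ}. We say that a mixed formula has linear witnesses if its real atoms have the shape required in Section~\ref{sec:nra}.

\begin{theorem}\label{thm:mixed}
Theorems~\ref{thm:existential} and~\ref{thm:linwit} hold for existential mixed formulas, with $\Theta$ a mixed formula.
\end{theorem}
\begin{proof}
We separate the two sorts in the manner of~\cite{BGLZ}. Write the matrix of $\varphi$ as a positive Boolean combination of real literals $\alpha_i$ and integer literals $\beta_j$. Introduce $\{0,1\}$-valued variables $g_i$ (real) and $h_j$ (integer). Let $\tau(\bm g,\bm h)$ be the matrix with $g_i=1$ and $h_j=1$ in place of the literals, and put
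\[ \alpha=\exists\bw^{\mathrm{real}}\colon\bigwedge_i(g_i=1\to\alpha_i),\qquad\beta=\exists\bw^{\mathrm{int}}\colon\bigwedge_j(h_j=1\to\beta_j). \]
By Ramsey's theorem, every infinite clique has an infinite subclique on which the same literals are true for the witnesses of all edges. We may also assume that its real part is constant or injective, and likewise its integer part. They cannot both be constant. Write $\mathrm{Loop}\,\gamma$ for $\exists\bx\colon\gamma(\bx,\bx)$ and $\mathrm{Ram}\,\gamma$ for $\ram\bx,\by\colon\gamma$. Then $\mathrm{Ram}\,\varphi$ is equivalent to
\[ \exists\bm g,\bm h\colon\tau\wedge\big[\big(\mathrm{Ram}\,\alpha\wedge(\mathrm{Ram}\,\beta\vee\mathrm{Loop}\,\beta)\big)\vee(\mathrm{Loop}\,\alpha\wedge\mathrm{Ram}\,\beta)\big]. \]
By~\cite{BGLZ}, one can compute in polynomial time an existential Presburger formula equivalent to $\mathrm{Ram}\,\beta$. By Section~\ref{sec:nra}, $\mathrm{Ram}\,\alpha$ is equivalent to some $\Hq\eps\,\Theta$. There are finitely many values of $(\bm g,\bm h)$, and for each of them the truth of $\Theta$ is constant for small $\eps$. So $\Hq\eps$ can be moved to the front.

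If there are no free variables, Lemma~\ref{lem:merge} removes $\Hq\eps$ from the real part, since the degree and coefficient bounds hold uniformly for all $\bm g$. The integer parts are $\mathsf{NP}$ conditions on $\bm h$, so they can be written as existential NRA formulas of polynomial size. The complexity bounds follow.
\end{proof}

\section{Applications}

\subsection*{Termination}
As in~\cite{BGLZ}, call $T$ \emph{well-founded} if there is no infinite sequence with $T(\ba_i,\ba_{i+1})$ for all $i$.

\begin{corollary}
Given a quantifier-free NRA formula with expanded polynomials, it is $\forall\R$-complete to decide whether it defines a transitive well-founded relation. For transitive relations given by existential NRA formulas or existential mixed formulas, well-foundedness is in $\PSPACE$.
\end{corollary}
\begin{proof}
For a quantifier-free formula, transitivity is a universal sentence. In an infinite chain of a transitive relation, either some element repeats and gives a loop, or the chain is a clique. So the upper bounds follow from Theorems~\ref{thm:existential}, \ref{thm:linwit} and~\ref{thm:mixed}. For hardness, the transitive relation $F(\bx)=0\wedge F(\by)=0$ is well-founded if and only if $F$ has no real zero.
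\end{proof}

In the same way, Theorem~\ref{thm:main} computes a first-order definition of the set of parameters for which a transitive relation is well-founded. For transitive relations definable with $\exp$, well-foundedness reduces to the theory of the real exponential field. That theory is decidable if Schanuel's conjecture holds~\cite{MW96}.

\subsection*{Well-quasi-orderings}
For quantifier-free Presburger formulas, the following problem is $\mathsf{coNP}$-complete~\cite{BGLZ}.

\begin{corollary}
Given a quantifier-free NRA formula with expanded polynomials, it is $\forall\R$-complete to decide whether it defines a well-quasi-ordering.
\end{corollary}
\begin{proof}
Reflexivity and transitivity are universal sentences. A quasi-ordering is a well-quasi-ordering if and only if its complement has no infinite clique, so Theorem~\ref{thm:linwit} applies. For hardness, use the formula $F(\bx)\ne0$. It defines the full relation if $F$ has no real zero, and it is not reflexive otherwise.
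\end{proof}

\section{Conclusion and future work}

Ramsey quantifiers can be eliminated in polynomial time from NRA and from every o-minimal expansion of the real field. For formulas with linear witnesses, finding an infinite clique is exactly as hard as satisfiability in NRA.

For general existential formulas we have not determined the exact complexity. The problem is $\exists\R$-hard and lies in $\Sigma_3\R$. A recent preprint of Meiburg~\cite{Mei26} places every class $\Sigma_k\R$ in the counting hierarchy, which would sharpen our $\PSPACE$ bounds accordingly. To reach $\exists\R$ by our method, one would have to remove the universal quantifiers from $\Phi$. Finally, we have not implemented the procedures. Formula~\eqref{eq:flag} is the natural starting point for an implementation.

\end{document}
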